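\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\proof}{\noindent{\sl Proof: }}
\newcommand{\qed}{\ {\bf Q.E.D.}\medskip}
\newcommand{\CP}{{\cal CP}}
\newcommand{\zb}{\bar z}
\newcommand{\db}{\bar\partial}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\large\bf RIGIDITY IN CLASSICAL W-GEOMETRY\\ AND THE ADE TODA SYSTEMS}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gervais and Matsuo describe a W-surface in $\CP^n$ by the $n$ metrics of its
associated surfaces, which solve the $A_n$ Toda equations. We ask what a single
one of these metrics determines, on a compact Riemann surface. It leaves finitely
many possibilities, and generically only the trivial ones. The exceptions are
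governed by other Toda systems. Suppose that a W-surface of genus zero has an
irreducible $(k-1)$th tau-divisor. Then every W-surface whose $l$th metric equals
its $k$th metric is either trivially related to it, or is joined to it by a Toda
solution on a star-shaped Dynkin diagram of type $D$ or $E$. All these diagrams
occur, although no Lie algebra is assumed. The proof combines a confinement lemma
with a global Pl\"ucker formula for pairs, both valid in any genus. The same method
shows that isometric isotropic harmonic maps from a compact Riemann surface to
$\CP^2$ are congruent, with no restriction on degree or genus.
\end{abstract}

\section{Introduction}

Solutions of the conformal $A_n$ Toda equations correspond to surfaces with chiral
parametrization in $\CP^n$. This is the central result of Gervais and Matsuo
\cite{GM}, who call them W-surfaces. In the intrinsic form of the correspondence, the
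osculating spaces of a W-surface give $n$ metrics $\omega_1,\dots,\omega_n$. The Toda
equations are the infinitesimal Pl\"ucker relations between these metrics, and
integration gives the global Pl\"ucker formulae. The correspondence is now known for
every simple Lie algebra \cite{Pos,GS,RS}; a recent global version is in \cite{SWX}.
In those works the Lie algebra is chosen first, the surface is required to be an
integral curve in its flag manifold, and all the metrics are used together.

Much less is known about how many metrics are needed. Calabi's theorem \cite{Cal}
says that $\omega_1$ determines the surface. By duality so does $\omega_n$, and so
do any two consecutive metrics (compare \cite{BW}). For a single $\omega_k$ with
$1<k<n$, Calabi's theorem only gives a unitary map of the Pl\"ucker space, which need
not preserve the Grassmannian. General curves in Grassmannians are in fact not rigid
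\cite{CZ}. We know of no earlier classification for associated curves.

We show that the failure of rigidity is itself a Toda correspondence. Under an
irreducibility hypothesis, two W-surfaces of genus zero with one common metric are
the ends of two arms of a Toda solution of type $A$, $D$ or $E$. Type $A$ is a
W-surface together with its dual, which is the case of \cite{GM}. Types $D$ and $E$
come out of the geometry of projective space alone.

The article has four main sections. \underline{Section 2} treats the two chiral
variables as independent and attaches a divisor to each tau-function.
\underline{Section 3} deals with pairs. Finiteness and generic rigidity come first
(section 3.1). A local lemma (section 3.2) then lets us attach a third arm to the two
Toda chains without creating poles (section 3.3). In \underline{section 4} a Pl\"ucker
formula for pairs forces the resulting diagram to be of finite type. This gives the
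main result, Theorem \ref{main}. We also find non-congruent rational normal curves
with the same $\omega_2$ in $\CP^6$, $\CP^7$ and every $\CP^n$ with $n\ge10$.

\underline{Section 5} concerns the sum $\omega_k+\omega_{k+1}$, which is the metric of
an isotropic harmonic map. Whether it determines the map is a question studied by
Chi, Chi--Mo and Cukierman; see \cite{Cuk,HMO} for its history. Cukierman \cite{Cuk}
proved rigidity in $\CP^2$ when the degree is small in relation to the genus, with
coarser rigidity and finiteness results in higher dimension. Hashimoto, Mera and Ozawa
\cite{HMO} treat elliptic curves embedded by complete linear systems. We settle the
case of $\CP^2$ completely, and the case of $\CP^n$ under an irreducibility
hypothesis. Section 6 lists what remains open. The \underline{appendix} contains a
Bertini-type statement and an explicit example.

Several ingredients are borrowed. Separating $z$ from $\zb$ is the idea of Calabi's
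diastasis. Expanding along the zeros of a tau-function is the Painlev\'e test
\cite{WTC}. Deducing finite type from positivity is the standard argument of
\cite[Ch.~4]{Kac}. Our examples use the Leznov--Saveliev solutions \cite{LS} and
reflect classical isomorphisms, between the exterior squares of the half-spin
representations and between the exterior cubes of the two $27$'s of $E_6$. The same
dimensions are exceptional in Moser's problem on $k$-sums \cite{Fom}. The main novelty
is the converse, that there are no other sources of examples.

\section{Tau-functions and their divisors}

\subsection{W-surfaces on a compact Riemann surface}

Let $\Sigma$ be a compact connected Riemann surface of genus $g$, let $\bar\Sigma$ be
its conjugate, and put $X=\Sigma\times\bar\Sigma$. Fix a non-constant meromorphic
function $z$ on $\Sigma$. Its conjugate $\zb$ is an independent variable on
$\bar\Sigma$. Put $\partial=d/dz$ and $\db=d/d\zb$. For a non-zero meromorphic
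function $\tau$ on $X$, define
\begin{equation}
e(\tau)=\partial\db\ln\tau,\qquad \omega(\tau)=e(\tau)\,dz\wedge d\zb,\qquad
H(\tau)=\tau^2e(\tau).
\end{equation}
The form $\omega(\tau)$ does not depend on the choice of $z$.

\begin{definition}{\bf W-surfaces.}
A W-surface $f$ in $\CP^n$, $n\ge1$, consists of linearly independent meromorphic
functions $F^0,\dots,F^n$ on $\Sigma$ and linearly independent meromorphic functions
$\bar F_0,\dots,\bar F_n$ on $\bar\Sigma$. Each family is taken up to a common
factor. Two W-surfaces are congruent if they are related by an element of $GL(n+1)$
acting on $F$, and contragrediently on $\bar F$. A W-surface is unitary if $\bar F$
may be taken to be the conjugate of $F$.
\end{definition}

A unitary W-surface is a linearly full holomorphic curve, and for these, congruence
means unitary congruence. As in \cite{GM}, put $\tau_0=1$ and
\begin{equation}\label{tau}
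\tau_1=\sum_AF^A\bar F_A,\qquad
\tau_k=\det\bigl(\partial^a\db^b\tau_1\bigr)_{0\le a,b<k},\qquad
\omega_k=\omega(\tau_k).
\end{equation}
For $k\le n+1$ and general $\zb$, the function $\tau_k$ is the Wronskian of $k$
independent functions of $z$, so it is not zero. The function $\tau_{n+1}$ is the
product of the Wronskians of $F$ and $\bar F$. Jacobi's determinant identity, which
holds for any function $\tau_1$, gives
\begin{equation}\label{jac}
H(\tau_k)=\tau_{k-1}\tau_{k+1}.
\end{equation}
In the unitary case, $\omega_k$ restricts on the diagonal of $X$ to the metric induced
by $F\wedge\partial F\wedge\dots\wedge\partial^{k-1}F$. It is denoted $g^{(k-1)}$ in
\cite{GM}. An identity between such metrics on the diagonal extends to $X$ by
analytic continuation.

\subsection{Zeros of the tau-functions}

An irreducible curve in $X$ is a \emph{fibre} if it has the form
$\{z_0\}\times\bar\Sigma$ or $\Sigma\times\{\zb_0\}$. Otherwise it is
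\emph{transverse}. At a general point of a transverse curve $P$, the functions $z,\zb$
are local coordinates, and $P$ has an equation $s=0$ with $\partial s\ne0$ and
$\db s\ne0$. We write $O(s^p)$ for $s^p$ times a holomorphic germ at such a point.

\begin{definition}{\bf Tau-functions.}
For a non-zero meromorphic function $\tau$ on $X$, put
$D(\tau)=\sum_P\ord_P(\tau)\,P$, summed over transverse curves only. We call $\tau$ a
tau-function if $D(\tau)\ge0$, and factorized if $\tau=A(z)B(\zb)$. We write
$\tau\sim\tau'$ if $\tau/\tau'$ is factorized. A divisor is called irreducible if it
is one curve with multiplicity one.
\end{definition}

If $\ord_P\tau=m$, differentiation gives
\begin{equation}\label{pole}
e(\tau)=-m\,\frac{\partial s\,\db s}{s^2}+O(s^{-1}),\qquad\text{and}\quad
e(\tau)=O(1)\ \text{ if } m=0 .
\end{equation}
Hence
\begin{equation}\label{ordH}
\ord_PH(\tau)=2m-2\quad\text{if } m\ne0,\qquad \ord_PH(\tau)\ge0\quad\text{if } m=0.
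\end{equation}

\begin{proposition}{\bf Reconstruction.}\label{rec}
1) The conditions $\tau\sim\tau'$, $\omega(\tau)=\omega(\tau')$ and $D(\tau)=D(\tau')$
are equivalent.

\noindent 2) The map $f\mapsto\tau_1$ is a bijection from congruence classes of
W-surfaces to non-factorized tau-functions modulo $\sim$.
\end{proposition}

\proof 1) The first condition implies the second, and the second implies the third by
(\ref{pole}). If $D(\tau/\tau')=0$, the divisor of $\tau/\tau'$ consists of fibres.
Divide $\tau/\tau'$ by its restrictions to two general fibres, one of each kind. The
quotient has no zeros or poles, so it is constant.

2) A tau-function has poles only along fibres. It is therefore a section of an
exterior product of line bundles on $\Sigma$ and $\bar\Sigma$. By the K\"unneth
formula it is a finite sum $\sum F^A\bar F_A$. In a shortest such sum both families
are independent, and they are unique up to $GL(n+1)$. Multiplication by a factorized
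function rescales the two families. \qed

In particular, if $\tau$ is a non-factorized tau-function, then $H(\tau)$ is non-zero
and is again a tau-function.

For a W-surface put $D_k=D(\tau_k)$. Then $D_0=D_{n+1}=0$, and (\ref{jac}) shows that
$D_k>0$ for $1\le k\le n$. By (\ref{jac}), two consecutive divisors $D_{k-1},D_k$
determine all the others. They therefore determine both $k$ and $f$. The \emph{dual}
$f^*$ is the W-surface defined by $\tau_n$, and its divisors are $D^*_j=D_{n+1-j}$.
We shall also use the following consequence of (\ref{jac}) and (\ref{ordH}):
\begin{equation}\label{simple}
\ord_P\tau_k=1\quad\Longrightarrow\quad\ord_P\tau_{k-1}=\ord_P\tau_{k+1}=0 .
\end{equation}

\subsection{Toda solutions and instanton-numbers}

\begin{definition}{\bf Toda solution on a graph.}
A Toda solution on a locally finite tree assigns to each node $i$ a non-factorized
tau-function $\sigma_i$, taken modulo $\sim$, such that
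\begin{equation}\label{toda}
H(\sigma_i)\sim\prod_{j\ {\rm adjacent\ to}\ i}\sigma_j .
\end{equation}
\end{definition}

By Proposition \ref{rec}, this is the Toda system
$\partial\db\ln e_i=-\sum_jK_{ij}e_j$, where $e_i=e(\sigma_i)$ and $K$ is the Cartan
matrix of the tree. By (\ref{jac}), a W-surface in $\CP^n$ is the same as a Toda
solution on $A_n$.

Let $Q(\tau)$ be the intersection number of $D(\tau)$ with $\Sigma\times\{\zb_0\}$.
It is positive for a non-factorized tau-function. For such a function, let
$\beta(\tau)$ be the total multiplicity of the fibres $\{z_0\}\times\bar\Sigma$ in the
divisor of the form $\omega(\tau)$. For a unitary W-surface, $Q_k=Q(\tau_k)$ and
$\beta_k=\beta(\tau_k)$ are the instanton-numbers and the total ramification indices.
The global Pl\"ucker formula of \cite{GM} takes the following form.

\begin{lemma}{\bf Pl\"ucker formula.}\label{plu}
For a non-factorized tau-function, $\beta(\tau)\ge0$ and
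\[
2Q(\tau)-Q(H(\tau))=2-2g+\beta(\tau).
\]
\end{lemma}

\proof Near a general point of a fibre, $\tau$ is a unit times a function of one
variable, so $\omega(\tau)$ is holomorphic there. Thus $\beta(\tau)\ge0$. The
transverse part of the divisor of $\omega(\tau)$ is $D(H(\tau))-2D(\tau)$. The whole
divisor is canonical, so its intersection with $\Sigma\times\{\zb_0\}$ is $2g-2$. \qed

\section{Pairs of W-surfaces with a common metric}

From now on $f'$ is a second W-surface on $\Sigma$, in any $\CP^{n'}$, and primes
refer to $f'$. Suppose that $\omega_k=\omega'_l$, with $1\le k\le n$ and
$1\le l\le n'$. Then $\tau_k\sim\tau'_l$, and applying $H$ gives
\begin{equation}\label{split}
D_k=D'_l,\qquad D_{k-1}+D_{k+1}=D'_{l-1}+D'_{l+1}.
\end{equation}
Given $(f,k)$, there are four \emph{trivial} solutions $(f',l)$. They are $(f,k)$, the
W-surface defined by $\tau_k$ with $l=1$, and the duals of these two. Here the dual of
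$(f',l)$ means $(f'^*,n'+1-l)$.

\subsection{Finiteness and generic rigidity}

\begin{proposition}{\bf Finite ambiguity.}\label{fin}
Write $D_{k-1}+D_{k+1}=\sum m_PP$. Up to congruence there are at most $\prod(m_P+1)$
pairs $(f',l)$ with $\omega'_l=\omega_k$. If each of $D_{k-1}$, $D_{k+1}$ is
irreducible or zero, only the trivial ones occur.
\end{proposition}

\proof The pair $(f',l)$ is determined by $D'_l=D_k$ and $D'_{l-1}$. By (\ref{split}),
$0\le D'_{l-1}\le\sum m_PP$. In the irreducible case $D'_{l-1}$ is one of $D_{k-1}$,
$0$, $D_{k+1}$, $D_{k-1}+D_{k+1}$, and these give the four trivial solutions. \qed

By appendix A.1, every linearly full holomorphic curve has all its divisors
$D_1,\dots,D_n$ irreducible for a generic choice of the Hermitian metric on
${\mathbb C}^{n+1}$. So rigidity is the generic situation.

\subsection{A confinement lemma}

\begin{lemma}{\bf Confinement.}\label{conf}
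Let $P$ be a transverse curve and $L\ge2$. Let $\sigma_0,\dots,\sigma_L$ and
$u_1,\dots,u_{L-1}$ be non-zero meromorphic functions with
$\ord_P\sigma_p=p(L-p)$, $\ord_Pu_p=0$ and
\[
H(\sigma_p)=u_p\,\sigma_{p-1}\sigma_{p+1},\qquad 1\le p\le L-1 .
\]
If $e(\sigma_0)$ and all the $e(u_p)$ have order at least $L-1$ along $P$, then so
does $e(\sigma_L)$.
\end{lemma}

\proof Work at a general point of $P$, where each $\sigma_p$ and $u_p$ is a power of
$s$ times a unit. Write $\alpha\approx\alpha'$ if
\[
\alpha/\alpha'=A(z)B(\zb)\bigl(1+O(s^{L+1})\bigr)
\]
with $A$ and $B$ units. This equivalence relation respects products and quotients.
It has three further properties.

(a) If $\alpha\approx\alpha'$, then $e(\alpha)-e(\alpha')=O(s^{L-1})$. This is clear.

(b) If $\alpha$ is a unit and $e(\alpha)=O(s^{L-1})$, then $\alpha\approx1$. Indeed,
write $P$ as a graph $\zb=\varphi(z)$ with $\varphi$ invertible, and put
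\[
v(z,\zb)=\int_{\varphi^{-1}(\zb)}^{z}d\zeta\int_{\varphi(\zeta)}^{\zb}
e(\alpha)(\zeta,\eta)\,d\eta .
\]
Then $\partial\db v=e(\alpha)$ and $v=O(s^{L+1})$. So $\ln\alpha-v$ is a function of
$z$ plus a function of $\zb$.

(c) If $\alpha\approx\alpha'$, and $\alpha$ is a unit times a non-zero power of $s$,
then $H(\alpha)\approx H(\alpha')$. Indeed, $e(\alpha)$ is $s^{-2}$ times a unit by
(\ref{pole}). So (a) gives $e(\alpha')/e(\alpha)=1+O(s^{L+1})$.

Now put $\rho_0=1$ and $\rho_p=\det(\partial^a\db^b\sigma_1)_{0\le a,b<p}$. These germs
are holomorphic, and $H(\rho_p)=\rho_{p-1}\rho_{p+1}$. By (b), $\sigma_0\approx\rho_0$
and $u_p\approx1$. Also $\sigma_1=\rho_1$. By (c) and induction, for $1\le p\le L-1$,
\[
\sigma_{p+1}=\frac{H(\sigma_p)}{u_p\sigma_{p-1}}\approx
\frac{H(\rho_p)}{\rho_{p-1}}=\rho_{p+1}.
\]
So $\rho_L$ is a unit and $\rho_{L-1}=O(s^{L-1})$. Therefore
$e(\rho_L)=\rho_{L-1}\rho_{L+1}/\rho_L^2=O(s^{L-1})$, and (a) gives the result. \qed

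\subsection{The star-shaped Toda system}

Let $T_{k,l,r}$ be the tree with a centre and three arms, containing $k-1$, $l-1$ and
$r-1$ further nodes. We allow $r=\infty$.

\begin{definition}{\bf Admissible pairs.}
Let $k,l\ge2$ and $\omega_k=\omega'_l$. The pair is admissible if

\noindent (i) $D_{k-1}\le D'_{l+1}$, which by (\ref{split}) is equivalent to
$D'_{l-1}\le D_{k+1}$;

\noindent (ii) no curve is a component of all three divisors $D_{k-1}$, $D_k$,
$D'_{l-1}$.
\end{definition}

\begin{theorem}{\bf Pairs and Toda solutions.}\label{star}
Let $\Sigma$ have any genus. For an admissible pair there is a unique
$r\in\{1,2,\dots,\infty\}$ and a unique Toda solution on $T_{k,l,r}$ with
$\tau_1,\dots,\tau_{k-1}$ on the first arm, $\tau'_1,\dots,\tau'_{l-1}$ on the second,
and $\tau_k\sim\tau'_l$ at the centre.

Conversely, given a Toda solution on $T_{k,l,r}$ with $k,l\ge2$, the functions at the
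free ends of the first two arms define W-surfaces with $\omega_k=\omega'_l$ which
satisfy (i). These constructions are inverse bijections between admissible pairs and
Toda solutions satisfying (ii).
\end{theorem}

\proof Modulo $\sim$, equation (\ref{toda}) forces the third arm to be given by
\begin{equation}
t_0=\tau_k,\qquad t_1=\frac{H(\tau_k)}{\tau_{k-1}\tau'_{l-1}},\qquad
t_{j+1}=\frac{H(t_j)}{t_{j-1}} .
\end{equation}
It stops at the first index $r\ge1$ for which $t_r$ is factorized, if there is one.
This proves uniqueness. For existence we must show that each $t_j$ is a tau-function.
For $t_1$ this is condition (i).

Let $J\ge1$, suppose that $t_1,\dots,t_J$ are non-factorized tau-functions, and fix a
transverse curve $P$. We show that $\ord_Pt_{J+1}\ge0$. Modulo $\sim$, the $t_j$ are
symmetric in $f$ and $f'$. By (ii) we may therefore assume that $\tau_k$ and
$y=\tau'_{l-1}$ do not both vanish on $P$. Put $\sigma_j=\tau_{k+j}$ for
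$-k\le j\le0$, put $\sigma_j=t_j$ for $j\ge1$, and let $\mu_j=\ord_P\sigma_j$. Then
\begin{equation}\label{chain}
H(\sigma_j)=u_j\sigma_{j-1}\sigma_{j+1}\quad(-k<j\le J),\qquad
u_0=y,\quad u_j=1\ \ (j\ne0).
\end{equation}
We have $\mu_j\ge0$ for $j\le J$, and $\mu_{-k}=0$. Let $i$ be the largest index below
$J$ with $\mu_i=0$. If $i=J-1$, then $\mu_{J+1}=\ord_PH(\sigma_J)\ge0$.

Suppose $i<J-1$. Whenever $\mu_j>0$ we have $\ord_Pu_j=0$, so (\ref{ordH}) gives
$\mu_{j+1}=2\mu_j-2-\mu_{j-1}$. With $L=\mu_{i+1}+1\ge2$, it follows that
\begin{equation}\label{parab}
\mu_{i+p}=p(L-p),\qquad 0\le p\le J-i .
\end{equation}
If $\mu_J>0$, then $J-i<L$ and (\ref{parab}) also holds for $p=J-i+1$. So
$\mu_{J+1}\ge0$.

There remains the case $\mu_J=0$, that is, $J-i=L$. We check the hypotheses of Lemma
\ref{conf} for $\sigma_i,\dots,\sigma_J$. If $i=-k$, then $e(\sigma_i)=0$. Otherwise
$e(\sigma_i)=u_i\sigma_{i-1}\sigma_{i+1}/\sigma_i^2$ has order at least
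$\mu_{i+1}=L-1$. The factor $u_0=y$ enters the lemma only if $i<0$. In that case $y$
has order zero, and
\[
\ord_Pe(y)=\ord_P\bigl(\tau'_{l-2}\tau'_l/y^2\bigr)\ge\mu_0\ge L-1
\]
by (\ref{parab}). The lemma now gives $\ord_Pe(\sigma_J)\ge L-1=\mu_{J-1}$. Hence
$\sigma_{J+1}=\sigma_J^2\,e(\sigma_J)/\sigma_{J-1}$ has order at least zero, as
required.

Conversely, let $f$ be defined by the function at the free end of the first arm.
Comparing (\ref{jac}) with (\ref{toda}) along this arm shows by induction that
$\tau_1,\dots,\tau_k$ are the functions on the arm and at the centre, modulo $\sim$.
None of them is factorized, so $k\le n$. The same holds for $f'$. The equation at the
centre gives $D_{k+1}=D'_{l-1}+D(t_1)$, which implies (i). \qed

\section{Global structure of the pairs}

\subsection{Pl\"ucker formula for pairs}

For a Toda solution on $T_{k,l,r}$ with $k,l\ge2$, let $Q=Q_k=Q'_l$ be the
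instanton-number at the centre. Define the weighted ramification of the pair by
\[
B=\beta_k+\sum_{i<k}\frac ik\,\beta_i+\sum_{i<l}\frac il\,\beta'_i .
\]

\begin{theorem}{\bf Global Pl\"ucker formula for pairs.}\label{pair}
For every integer $j$ with $1\le j\le r$,
\begin{equation}\label{GP}
\Bigl(\frac1k+\frac1l+\frac1j-1\Bigr)Q=(k+l+j-1)(1-g)+B
+\sum_{i=1}^{j-1}\frac ij\,\beta(t_{j-i})+\frac{Q(t_j)}j .
\end{equation}
Consequently $r$ is finite and $1/k+1/l+1/r>1$ in each of the following cases:

\noindent (a) $g=0$;

\noindent (b) $g=1$ and $B>0$;

\noindent (c) $g\ge2$, $(k,l)\ne(2,2)$ and $B>(k+l+5)(g-1)$.
\end{theorem}

\proof Consider the three chains $(\tau_0,\dots,\tau_k)$, $(\tau'_0,\dots,\tau'_l)$ and
$(t_j,\dots,t_0)$. In any one of them, write $q_0,\dots,q_p=Q$ for the
instanton-numbers and $b_i$ for the ramification indices. Lemma \ref{plu} gives
$2q_i-q_{i-1}-q_{i+1}=2-2g+b_i$ for $0<i<p$. Multiplying by $i/p$ and summing, we get
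\[
q_{p-1}=\Bigl(1-\frac1p\Bigr)Q+\frac{q_0}p+(p-1)(1-g)+\sum_{i=1}^{p-1}\frac ip\,b_i .
\]
Here $q_0=0$ for the first two chains. At the centre, Lemma \ref{plu} says that $2Q$
minus the sum of the three numbers $q_{p-1}$ equals $2-2g+\beta_k$. This is
(\ref{GP}).

The last two terms of (\ref{GP}) are non-negative, because the $t_j$ are
tau-functions. If $g=0$, the right side is at least $k+l+j-1$, while the left side is
at most $Q$. So $r$ is finite, and taking $j=r$ gives $1/k+1/l+1/r>1$.

Let $g\ge1$ and $(k,l)\ne(2,2)$. The least $j_0$ with $1/k+1/l+1/j_0\le1$ is at most
$6$. If $r\ge j_0$, then (\ref{GP}) with $j=j_0$ gives $B\le(k+l+5)(g-1)$. This
contradicts (b) or (c), so $r<j_0$. Finally, if $g=1$ and $k=l=2$, then (\ref{GP})
gives $Q/j\ge B$. So $r$ is finite when $B>0$, and $1/2+1/2+1/r>1$. \qed

The inequality $1/k+1/l+1/r>1$ selects exactly the simply-laced Dynkin diagrams. For
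$r=1$ the diagram is $A_{k+l-1}$. Otherwise, up to order, $(k,l,r)$ is $(2,2,p)$, of
type $D_{p+2}$, or one of $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, of types $E_6$, $E_7$,
$E_8$.

\subsection{Existence}

Let $G$ be a simply connected complex group of type $A$, $D$ or $E$, with Chevalley
generators $E_{\pm i}$ and fundamental highest-weight states $|\lambda_i\rangle$. Put
$\Delta_i(\gamma)=\langle\lambda_i|\gamma|\lambda_i\rangle$. We use the identity
\cite[Theorem 1.17]{FZ}
\begin{equation}\label{FZ}
\Delta_i(\gamma)\,\langle\lambda_i|E_i\gamma E_{-i}|\lambda_i\rangle
-\langle\lambda_i|E_i\gamma|\lambda_i\rangle\,\langle\lambda_i|\gamma E_{-i}|\lambda_i\rangle
=\prod_{j\ {\rm adjacent\ to}\ i}\Delta_j(\gamma).
\end{equation}

\begin{proposition}{\bf Solutions of each type.}\label{ex}
On every $\Sigma$, each diagram of type $A$, $D$ or $E$ carries Toda solutions whose
nodes define unitary W-surfaces with irreducible, pairwise distinct divisors.
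\end{proposition}

\proof Following \cite{LS}, choose non-zero polynomials $s_i(z)$ and solve
\[
\partial M=M\sum_is_iE_{-i},\qquad M(0)=1 .
\]
The solution is polynomial in $z$, so it defines a rational map from $\Sigma$ to $G$.
For $\gamma\in G$ put
\begin{equation}\label{LSsol}
\sigma_i=\bigl\|\gamma M|\lambda_i\rangle\bigr\|^2
=\Delta_i(M^\dagger\gamma^\dagger\gamma M).
\end{equation}
Since $E_{-j}|\lambda_i\rangle=0$ for $j\ne i$, equation (\ref{FZ}) gives
$H(\sigma_i)=s_i\bar s_i\prod_{j\ {\rm adjacent\ to}\ i}\sigma_j$. The line spanned by
$M|\lambda_i\rangle$ is not constant, because $s_i\ne0$. By appendix A.1, the divisors
are irreducible and distinct for generic $\gamma$. \qed

In these solutions the W-surface of node $i$ is the curve
$\gamma M|\lambda_i\rangle$, regarded in its linear span.

\subsection{The ADE classification}

\begin{theorem}{\bf Classification of isometric associated surfaces.}\label{main}
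Let $\Sigma$ be the sphere. Let $f$ be a W-surface in $\CP^n$ with $D_{k-1}$
irreducible, where $2\le k\le n$. Let $f'$ be any W-surface, in any dimension, with
$\omega'_l=\omega_k$.

Then either $(f',l)$ is one of the four trivial solutions, or the following holds
after replacing $(f',l)$ by its dual if necessary. The surfaces $f$ and $f'$ are the
ends of the first two arms of a unique Toda solution on $T_{k,l,r}$, and this diagram
is of type $D$ or $E$.

Conversely, every diagram of type $D$ or $E$, with every ordering of its arms, arises
in this way from a non-trivial pair of unitary W-surfaces.
\end{theorem}

\proof By (\ref{split}), the curve $D_{k-1}$ is a component of $D'_{l-1}$ or of
$D'_{l+1}$. Dualizing exchanges these two divisors, so we may assume that
$D_{k-1}\le D'_{l+1}$. If $l=1$, then $\tau'_1\sim\tau_k$ and the solution is trivial.

Let $l\ge2$. By (\ref{simple}), $D_{k-1}$ is not a component of $D_k$, so the pair is
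admissible. Theorem \ref{star} gives a unique Toda solution on $T_{k,l,r}$. By Theorem
\ref{pair} the diagram is of type $A$, $D$ or $E$. If $r=1$, then $D'_{l-1}=D_{k+1}$
and $D'_l=D_k$. So $f'$ is congruent to $f^*$, and the solution is again trivial.

For the converse, apply Theorem \ref{star} to the solutions of Proposition \ref{ex}.
There $D_{k+1}=D'_{l-1}+D(t_1)$, and the three divisors $D_{k-1}$, $D'_{l-1}$,
$D(t_1)$ are irreducible and distinct. So $D'_{l-1}$ is none of the four divisors in
the proof of Proposition \ref{fin}. \qed

The genus was used only through Theorem \ref{pair}. In higher genus the same proof
gives a Toda solution on some $T_{k,l,r}$, which is of finite type in cases (b) and
(c).

\begin{corollary}{\bf Rigidity of the $k$th metric.}
On the sphere, let $f$ and $f'$ be non-congruent W-surfaces with
$\omega_k=\omega'_k$, $k\ge2$. Suppose that $D_{k-1}$ and $D'_{k-1}$ are irreducible.
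Then one of the following holds, and each case occurs.

\noindent 1) $n=2k-1$, and $f'$ is congruent to the dual of $f$.

\noindent 2) $k=2$, and $f,f'$ are defined by the two spinor nodes of a Toda solution
of type $D_p$, $p\ge4$.

\noindent 3) $k=3$, and $f,f'$ are defined by the two nodes of the $27$-dimensional
representations in a Toda solution of type $E_6$.
\end{corollary}

\proof Non-congruence gives $D_{k-1}\ne D'_{k-1}$. So (\ref{split}) gives
$D_{k-1}\le D'_{k+1}$, and the pair is admissible without dualizing. Theorem
\ref{pair} gives $2/k+1/r>1$. The solutions are $r=1$, $k=2$, and $(k,r)=(3,2)$.
Existence follows from Proposition \ref{ex}. \qed

The irreducibility hypothesis cannot simply be omitted from Theorem \ref{main}. For
$\tau_1=(1+z\zb)^n$ one has $\tau_k\sim(1+z\zb)^{k(n+1-k)}$. So $(n,k)=(12,4)$ and
$(n',l)=(11,6)$ give the same metric. This pair is not trivial, and $T_{4,6,r}$ is
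never of type $D$ or $E$.

\subsection{Rational normal curves}

Rigidity already fails among the W-surfaces without ramification.

\begin{theorem}{\bf Non-rigid rational normal curves.}
For $n=6$, $n=7$ and every $n\ge10$, there are two non-congruent rational normal
curves in $\CP^n$ with the same metric $\omega_2$. In $\CP^{16}$ there are two with
the same metric $\omega_3$.
\end{theorem}

\proof Let $\xi$ be a coweight whose values $\xi_i$ on the simple roots are positive
integers. Take $s_i=z^{\xi_i-1}$ and a generic $\gamma$ in (\ref{LSsol}). A minuscule
representation has a basis of weight vectors $|\mu\rangle$ in which the $E_{-i}$ have
entries $0$ and $1$. Expanding $M$ in iterated integrals gives
\[
M|\lambda\rangle=\sum_\mu c_\mu\,z^{\langle\lambda-\mu,\xi\rangle}|\mu\rangle,
\qquad c_\mu>0 .
\]
So the corresponding W-surface is a rational normal curve of degree $n$ whenever the
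set of exponents is $\{0,1,\dots,n\}$.

For $D_{p+1}$ take $\xi=(a_1,\dots,a_p,0)$ in orthonormal coordinates, with integers
$a_1>\dots>a_p>0$. For both half-spin representations, the exponents are the subset
sums of $\{a_1,\dots,a_p\}$. Take this set to be $\{1,\dots,p-1,m\}$, with
$p\le m\le p(p-1)/2+1$. Its subset sums form a full interval, and $n$ takes every
value from $p(p+1)/2$ to $p(p-1)+1$. This gives $n=6,7$ for $p=3$, and $10\le n\le13$
for $p=4$. For $p\ge5$ the ranges cover all $n\ge15$. The set $\{1,2,4,7\}$ gives
$n=14$.

For $E_6$ take all $\xi_i=1$. The exponents of both $27$'s are then $0,\dots,16$.

In each case the two curves have distinct divisors $D_1$, so they are not congruent.
They have the stated common metric by Theorem \ref{star}. \qed

\section{The sum of two consecutive metrics}

Let $f$ be unitary and $1\le k\le n-1$. The moving-frame vector obtained by
orthogonalizing $\partial^kF$ against $F,\dots,\partial^{k-1}F$ defines a harmonic map
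$\phi_k:\Sigma\to\CP^n$. These maps are exactly the linearly full isotropic harmonic
maps that are neither holomorphic nor antiholomorphic \cite{EW}. The metric induced by
$\phi_k$ is $\omega_k+\omega_{k+1}$ \cite{BJRW}. Passing from $(f,k)$ to $(f^*,n-k)$
replaces $\phi_k$ by its complex conjugate, which induces the same metric. So rigidity
can only hold up to unitary and antiunitary transformations.

By Proposition \ref{rec}, an equality
$\omega_k+\omega_{k+1}=\omega'_l+\omega'_{l+1}$ is equivalent to
\begin{equation}\label{sum}
D_k+D_{k+1}=D'_l+D'_{l+1}.
\end{equation}

\subsection{The projective plane}

\begin{theorem}{\bf Rigidity in $\CP^2$.}
Let $\Sigma$ have any genus, and let $f,f'$ be W-surfaces in $\CP^2$ with
$\omega_1+\omega_2=\omega'_1+\omega'_2$. Then $f'$ is congruent to $f$ or to $f^*$.

In particular, let two linearly full isotropic harmonic maps $\Sigma\to\CP^2$, neither
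holomorphic nor antiholomorphic, induce the same metric. Then they differ by a unitary
or antiunitary transformation.
\end{theorem}

\proof Put $e_i=e(\tau_i)$ and $E=e_1+e_2=e'_1+e'_2$. By Proposition \ref{rec} it is
enough to show that $e'_1$ equals $e_1$ or $e_2$. Suppose not. The $A_2$ Toda equations
read $\partial\db\ln e_i=E-3e_i$. Hence the ratios $\Theta_i=e'_i/e_i$, which are not
identically $1$, satisfy
\begin{equation}\label{Theta}
\partial\db\ln\Theta_i=-3e_i(\Theta_i-1),\qquad i=1,2 .
\end{equation}

We claim that $D_1$ and $D'_1$ have no common component. Suppose that $P$ is one, and
let $m_i=\ord_P\tau_i$. By (\ref{jac}) and (\ref{ordH}) we have $m_2=2m_1-2$, and also
$m_1=2m_2-2$ if $m_2>0$. So $(m_1,m_2)$ is $(1,0)$ or $(2,2)$. The same holds for $f'$,
and (\ref{sum}) forces the two pairs of orders to be equal.

If $m_i>0$, then $e_i$ and $e'_i$ have the same leading term (\ref{pole}). So
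$\Theta_i=1+c\,s^j$, with $j\ge1$ and $c$ a unit at a general point of $P$. Comparing
the coefficients of $s^{j-2}$ in (\ref{Theta}) gives
\[
j(j-1)=3m_i .
\]
This has no integer solution for $m_i=1$. Therefore $(m_1,m_2)=(2,2)$, and $j=3$ for
both values of $i$. It follows that $\Theta_1\Theta_2=1+O(s^3)$.

Adding the two equations (\ref{Theta}) gives $\partial\db\ln(\Theta_1\Theta_2)=0$, so
$\Theta_1\Theta_2=A(z)B(\zb)$. Both first derivatives of this product vanish on the
transverse curve $P$. Hence $A$ and $B$ are constant, and $\Theta_1\Theta_2=1$. Then
$e'_1,e'_2$ have the same sum and product as $e_1,e_2$, contrary to our assumption.
This proves the claim.

Exchanging the indices $1$ and $2$ shows that $D_2$ and $D'_2$ have no common
component either. Now (\ref{sum}) gives $D_1\le D'_2$ and $D'_2\le D_1$. Thus
$e'_2=e_1$, and so $e'_1=e_2$. This is again a contradiction. \qed

\subsection{Higher dimensions}

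\begin{theorem}{\bf Rigidity in $\CP^n$.}
Let $1\le k\le n-1$ and $1\le l\le n'-1$, and suppose that
$\omega_k+\omega_{k+1}=\omega'_l+\omega'_{l+1}$. Assume that $D_k$ is irreducible.
Assume also either that $D_{k+1}$ is irreducible, or that $Q_{k-1}+\beta_k>6(g-1)$.
(The last inequality always holds on the sphere.) Then, up to congruence, $(f',l)$ is
$(f,k)$ or $(f^*,n-k)$.
\end{theorem}

\proof Replacing $(f',l)$ by $(f'^*,n'-l)$ if necessary, we may assume by (\ref{sum})
that $D_k\le D'_l$. Put $a=\tau_k$, $b=\tau'_{l+1}$ and $u=\tau'_l/\tau_k$. These are
tau-functions, $a$ and $b$ are not factorized, and
\[
\tau'_l=au,\qquad\tau_{k+1}\sim ub .
\]
If $u$ is factorized, two consecutive divisors of $f$ and $f'$ agree, and we are done.
This is necessarily the case if $D_{k+1}$ is irreducible.

Suppose that $u$ is not factorized. By (\ref{jac}),
\[
H(a)\sim\tau_{k-1}ub,\qquad H(b)\sim au\,\tau'_{l+2},\qquad
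H(au)\sim\tau'_{l-1}b,\qquad H(ub)\sim a\,\tau_{k+2}.
\]
By (\ref{simple}), $D(a)$ and $D(b)$ have no common component. The identity
$H(au)=a^2H(u)+u^2H(a)$ therefore gives $D(H(u))\ge D(b)$. In the same way
$H(ub)=b^2H(u)+u^2H(b)$ gives $D(H(u))\ge D(a)$. So $D(H(u))\ge D(a)+D(b)$. Applying
Lemma \ref{plu} to $a$, $b$ and $u$, we obtain
\begin{align*}
2Q(a)-Q(b)-Q(u)&=2-2g+\beta_k+Q_{k-1},\\
2Q(b)-Q(a)-Q(u)&\ge2-2g,\\
2Q(u)-Q(a)-Q(b)&\ge2-2g .
\end{align*}
The left sides add up to zero. Hence $Q_{k-1}+\beta_k\le6(g-1)$, contrary to the
hypothesis. \qed

\section{Outlook}

The results above leave several questions open.

Theorem \ref{main} needs an irreducibility hypothesis. Theorem \ref{star} replaces it
by admissibility, but we have no classification of the pairs that are not admissible.
Likewise, the rigidity of isotropic harmonic maps into $\CP^n$, $n\ge3$, is not proved
here without such a hypothesis.

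In positive genus, outside cases (b) and (c) of Theorem \ref{pair}, we do not know
whether diagrams of infinite type occur. If they do, some Kac--Moody Toda systems have
solutions built from finite-dimensional W-surfaces.

For a unitary pair the metrics on the first two arms are positive. We have not shown
that those on the third arm are, so the real form of the Lie algebra is not claimed to
be compact.

Finally, only the simply-laced diagrams have appeared. It would be interesting to find
an isometry problem that produces the other types in the same way.

\appendix
\section{Appendix}

\subsection{Generic irreducibility}

We keep the notation of section 4.2.

\begin{proposition}
Let $M$ and $\bar M$ be rational maps from $\Sigma$ and $\bar\Sigma$ to $G$. Suppose
that the lines spanned by $M|\lambda_i\rangle$ and by $\langle\lambda_i|\bar M$ are
non-constant for every $i$. Then, for $h$ in a dense Zariski open subset of $G$, the
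divisors $D(\Delta_i(\bar MhM))$ are irreducible and pairwise distinct.
\end{proposition}

\proof Let $B_\pm$ be the two opposite Borel subgroups. The induced maps from $\Sigma$
to $G/B_+$ and from $\bar\Sigma$ to $B_-\backslash G$ extend to morphisms, and these
lift locally to $G$. Changing the lifts multiplies $\Delta_i(\bar MhM)$ by a factorized
function. With regular local lifts, the equations $\Delta_i(\bar MhM)=0$ thus define a
divisor ${\cal Z}_i\subset G\times X$.

This divisor is a locally trivial bundle over $X$, with fibre
$Z_i=\{\Delta_i=0\}\subset G$. The variety $Z_i$ is the inverse image of a Schubert
divisor. It is reduced and irreducible, and it is normal because Schubert varieties
are normal \cite[\S3.2]{BK}. So ${\cal Z}_i$ is irreducible and normal, of dimension
$\dim G+1$. Its singular locus has dimension less than $\dim G$.

By generic smoothness, the fibre of ${\cal Z}_i$ over a general $h$ is a smooth reduced
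curve in $X$. It is the zero scheme of a section of an exterior product of two line
bundles of positive degree. It is therefore ample, and hence connected. So it is a
single transverse curve, with multiplicity one.

For $i\ne j$ we have $Z_i\ne Z_j$. So ${\cal Z}_i\cap{\cal Z}_j$ has dimension at most
$\dim G$, and its general fibre over $G$ is finite. \qed

The elements $h=\gamma^\dagger\gamma$ form a totally real submanifold of maximal
dimension in $G$, so they are Zariski dense. The proposition therefore applies to
generic $\gamma$ in (\ref{LSsol}). It also applies to any linearly full curve in
$\CP^n$. For this, take $G=SL(n+1)$ and $\bar M=M^\dagger$, and let $M$ be the matrix
$(F,\partial F,\dots,\partial^nF)$ with its last column divided by the Wronskian.

\subsection{Three sextics in $\CP^6$}

The following example of triality can be checked by hand. Put $x=z\zb$. For positive
$c_0,\dots,c_6$, the function $\tau_1=\sum c_ix^i$ defines the rational normal curve
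$F^i=\sqrt{c_i}\,z^i$, and
\[
\tau_2=\sum_{i<j}(j-i)^2c_ic_j\,x^{i+j-1}.
\]
Take for $(c_0,\dots,c_6)$ the three sequences
\[
(2,6,15,30,30,12,1),\qquad(1,12,30,30,15,6,2),\qquad\sqrt2\,(1,6,15,25,15,6,1).
\]
In all three cases the coefficients of $1,x,\dots,x^{10}$ in $\tau_2$ are
\[
12,\ 120,\ 630,\ 1680,\ 2670,\ 3024,\ 2670,\ 1680,\ 630,\ 120,\ 12 .
\]
The three curves have different metrics $\omega_1$ and the same metric $\omega_2$.

\end{document}
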